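\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\FIsoc}{F\text{-}\mathrm{Isoc}}
\newcommand{\FIsocd}{F\text{-}\mathrm{Isoc}^{\dagger}}

\begin{document}
\title{Purity for overconvergence via Dwork operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a dense open subscheme of a smooth variety $\ol{X}$ in
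characteristic $p>0$. We give a short proof of Shiho's purity theorem:
the category of overconvergent $F$-isocrystals on $(X,\ol{X})$ does not
change when closed subsets of codimension at least $2$ are removed from
$X$ and $\ol{X}$. No condition on $\ol{X}\setminus X$ is needed. We
obtain the required overconvergent sections as fixed vectors of a Dwork
operator. We also exhibit a gap in the last step of the arXiv version of
the original proof.
\end{abstract}

\tableofcontents

\section*{Introduction}

By the Zariski--Nagata theorem, removing a closed subset of codimension
at least $2$ from a regular scheme does not change its finite \'etale
covers. For isocrystals on a pair $(X,\ol{X})$ one can remove a subset
from either member. Kedlaya \cite[5.3.3]{KI} proved purity for the first
member. The main theorem of Shiho's paper \cite[3.1]{Sh} concerns both.
It says that
$$ \FIsocd(X,\ol{X}) \lra \FIsocd(X\setminus Z,\ol{X}\setminus\ol{Z}) $$
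is an equivalence when $\ol{X}$ is smooth, $\ol{X}\setminus X$ is a simple
normal crossing divisor, and $\ol{Z}\subseteq Z\subseteq\ol{X}$ are closed
of codimension at least $2$. Here we prove this over an arbitrary field of
characteristic $p$, without the normal crossing hypothesis.

Locally, one is given two modules and has to show that their intersection
is large. Our method is to write down elements of it. Let $\psi$ be
Dwork's left inverse of Frobenius, normalized by the largest generic
slope. A suitable system of equations $v_i=\psi(\sum_j f_{ij}v_j)$ has a
nonzero solution, and this solution is overconvergent wherever the
isocrystal is, because $\psi$ divides pole orders by $q$. This proves the
theorem for irreducible objects. For an extension, the same equations show
that the obstruction lies in a subobject with positive slopes, where a
geometric series removes it.

The argument of \cite{Sh} consists of a comparison theorem based on
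generic radii of convergence, ten reduction steps leading to coordinate
hyperplanes in affine space, and a final step based on Elkik's theorems.
We need neither the comparison theorem nor Elkik's theorems, and we do not
reduce the geometry of $Z$ or of the boundary to any normal form.
Moreover, the final step of \cite{Sh} rests on an incorrect assertion,
precisely where the intersection is claimed to be large (see Section 4).
This comment refers to the arXiv version; we have not seen the journal
version. The theorem is recorded in \cite[5.1]{Knotes} and used, for
instance, in \cite{GKU}, but we know of no other proof.

Like \cite{Sh}, we use the results of Kedlaya collected in Theorem
\ref{ked}. To sum the geometric series we also use a deep result which
\cite{Sh} does not, namely Kedlaya's semistable reduction theorem,
together with descent along alterations. Semistable reduction enters only
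in the last step, and only for objects already known to be
overconvergent. We do not know how to avoid it.

Several ideas are borrowed. Constructing the extension as an intersection
is the plan of \cite{Sh}; see \cite{Guo} for a recent use of intersections
in mixed characteristic. The operator $\psi$ and its effect on convergence
go back to Dwork \cite{Dw}. The degree argument for Theorem
\ref{dwork}(1) is Anderson's \cite{An}, and Theorem \ref{dwork}(2) is
modelled on the overconvergence of $\psi$-invariants of
$(\vp,\Gamma)$-modules, due to Cherbonnier and Colmez \cite{CC}. The
special role of the largest slope was found by de Jong \cite{dJ}; see also
\cite{Ts}. Treating that slope first and the remaining extension by a
monodromy theorem follows the pattern of Kedlaya's proof of full
faithfulness \cite{Kff}.

Section 1 fixes notation and states the results we quote. Section 2
constructs the fixed vectors, Section 3 proves the purity theorem, and
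Section 4 contains the example concerning \cite{Sh}.

\section{Preliminaries}

We fix a complete discretely valued field $K$ of characteristic $0$, with
valuation ring $O_K$, uniformizer $\pi$ and residue field
$k\supseteq\mathbb{F}_q$ of characteristic $p$. We also fix a lift
$\sigma:O_K\to O_K$ of the $q$-th power map. A variety is a reduced
separated $k$-scheme of finite type. We write $\FIsoc(X)$ for the category
of convergent $F$-isocrystals on $X$ over $K$, and $\FIsocd(X,\ol{X})$ for
that of overconvergent $F$-isocrystals on $(X,\ol{X})$.

\begin{theorem}[Kedlaya]\label{ked}
Let $U\subseteq X\subseteq\ol{X}$ be dense open immersions of varieties,
with $X$ smooth.
\begin{enumerate}
\item[(1)] The functor $\FIsocd(X,\ol{X})\to\FIsoc(X)$ is fully faithful
\cite[4.2.1]{KII}.
\item[(2)] The functor
$\FIsocd(X,\ol{X})\to\FIsoc(X)\times_{\FIsocd(U,X)}\FIsocd(U,\ol{X})$
is an equivalence \cite[5.3.7]{KI}.
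\item[(3)] If $X\setminus U$ has codimension at least $2$ in $X$, then
$\FIsocd(X,\ol{X})\to\FIsocd(U,\ol{X})$ is an equivalence
\cite[5.3.3]{KI}.
\end{enumerate}
\end{theorem}

We say that $\cE\in\FIsoc(X)$ is \emph{overconvergent in $\ol{X}$} if it
comes from $\FIsocd(X,\ol{X})$. By (1), this property is Zariski local on
$\ol{X}$ and is preserved by direct sums, tensor products, duals, kernels
and cokernels. By (1) and (2), it can be checked after \emph{shrinking}
$X$, that is, after replacing $X$ by a dense open subscheme while keeping
$\ol{X}$.

\begin{theorem}[Kedlaya, Caro]\label{ss}
Let $k$ be algebraically closed, and let $X$ be a smooth dense open
subscheme of an irreducible variety $\ol{X}$. Suppose that finitely many
objects of $\FIsocd(X,\ol{X})$ are given.
\begin{enumerate}
\item[(1)] There is a proper, surjective, generically \'etale morphism
$f:\ol{X}'\to\ol{X}$ with the following properties. The variety $\ol{X}'$
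is smooth and irreducible, the complement of $X'=f^{-1}(X)$ is a simple
normal crossing divisor, and the pull-backs of the given objects extend to
convergent log-isocrystals on $\ol{X}'$ with nilpotent residues
\cite[2.4.4]{KIV}. Morphisms, Frobenius structures and exact sequences
extend as well \cite[\S 3.2, 6.4.5]{KI}.
\item[(2)] For such an $f$, an object $\cE\in\FIsoc(X)$ is overconvergent
in $\ol{X}$ if $f^*\cE$ is overconvergent in $\ol{X}'$ \cite[\S 2.1]{Ca}.
\end{enumerate}
\end{theorem}

Next we describe the \emph{local setting}. Let $\ol{X}=\Spec\ol{R}$ be
connected and \'etale over $\mathbb{A}^d_k$. Lift $\ol{R}$ to a
$\pi$-adically complete algebra $R$, formally \'etale over
$O_K\{t_1,\dots,t_d\}$. Put $\pa_i=\pa/\pa t_i$, and let $\vp$ be the
$\sigma$-linear lift of the $q$-th power map with $\vp(t_i)=t_i^q$. Let
$X=D(h)$, where $h\in R\setminus\pi R$. With hats denoting $\pi$-adic
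completion, put
$$ \hA=\widehat{R[1/h]}[1/p],\qquad O_L=\widehat{R_{(\pi)}},\qquad
L=O_L[1/p]. $$
Then $L$ is a discretely valued field with residue field $k(X)$, and $\hA$
is a closed subring of it. We write $|\cdot|$ for the absolute value of
$L$. Norms of vectors and matrices are maxima over the entries.

Choose integers $n_\beta\geq0$ and elements $u_\beta\in h^{-n_\beta}R$
such that, for each $n\geq0$, the $u_\beta$ with $n_\beta\leq n$ reduce to
a $k$-basis of $h^{-n}\ol{R}$. These then form a topological $O_K$-basis
of $h^{-n}R$, and all the $u_\beta$ together form an orthonormal basis of
$\hA$. For $a=\sum c_\beta u_\beta\in\hA$ and $0<\lambda<1$, put
$$ \|a\|_\lambda=\sup_\beta|c_\beta|\lambda^{-n_\beta}\in[0,\infty]. $$
We have $\|a\|_\lambda\leq\lambda^{-n}$ on $h^{-n}R$, and hence
$\|ab\|_\lambda\leq\|a\|_\lambda\|b\|_\lambda$. The ring of overconvergent
functions on $(X,\ol{X})$ is
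$$ A=\{a\in\hA \mid \|a\|_\lambda<\infty\text{ for some }\lambda<1\}. $$
It is obtained by inverting $p$ in the weak completion of $R[1/h]$ over
$(R,\pi R)$. So $A$ is noetherian and $A\to\hA$ is faithfully flat
\cite{Fu,MW}.

Given $g\in R\setminus\pi R$, we denote by $B\subseteq\hB\subseteq L$ the
rings attached in the same way to the pair $(D(gh),D(g))$. If the subset
$V(g,h)$ of $\ol{X}$ has codimension at least $2$, then
\begin{equation}\label{cap}
\hA\cap B=A.
\end{equation}
Indeed, $\ol{R}[1/h]\cap h^{-n}\ol{R}[1/g]=h^{-n}\ol{R}$ by normality, so
the family $(u_\beta,n_\beta)$ for $\hA$ can be enlarged to one for $\hB$.

A finitely generated module with an integrable connection over one of
$A,\hA,B,\hB$ is projective \cite[2.2.3]{Be}. We call it a
\emph{$(\vp,\nabla)$-module} if it is equipped with a horizontal
isomorphism $\vp^*E\to E$. A submodule stable under $\vp$ and $\nabla$ is
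a direct summand as a module, and a rank count shows that it is again a
$(\vp,\nabla)$-module.

Realization identifies $\FIsocd(X,\ol{X})$ with the category of
$(\vp,\nabla)$-modules over $A$, and $\FIsoc(X)$ with that over $\hA$.
Recall Dwork's argument that the connection is automatically
overconvergent (compare \cite[2.5.7]{Be}). For some $|\pi|<\lambda<1$ and
$0<\eta<\lambda$, the Taylor isomorphism converges on the part of the tube
of the diagonal where $|h(x)|\geq\lambda$ and $|t_i(x)-t_i(x')|\leq\eta$
for all $i$. Pulling back by $\vp\times\vp$ replaces $(\lambda,\eta)$ by
$(\lambda^{1/q},\min\{\eta^{1/q},\eta/|p|\})$. Under iteration $\eta$ tends
to $1$, so the Taylor isomorphism converges on a strict neighborhood.

For $\cE\in\FIsoc(X)$ we write $E_{\hA}\subseteq E_{\hB}\subseteq E_L$ for
its realization and the scalar extensions. If $\cE$ is overconvergent in
$\ol{X}$ we also have a module $E_A\subseteq E_{\hA}$. If $\cE|_{D(gh)}$ is
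overconvergent in $D(g)$ we have a module $E_B\subseteq E_{\hB}$. By
Theorem \ref{ked}(1), these submodules are well defined and are exact
functors of $\cE$. We use the same convention for other letters.

\section{Dwork operators and overconvergence}

We work in the local setting, with $k$ algebraically closed and with $h$
divisible by $t_1\cdots t_d$. Then $\sigma$ is bijective, and we choose
$\pi$ with $\sigma(\pi)=\pi$.

Reduction modulo $\pi$ shows that $S=\bigoplus_I t^I\vp(S)$ for
$S=R,\hA,\hB,O_L$, where $I$ runs over $\{0,\dots,q-1\}^d$. The same
decomposition therefore holds for any module $E$ with $\vp^*E\cong E$ over
these rings. Define $\psi:E\to E$ by $\psi(\sum_I t^I\vp(v_I))=v_0$. Then
\begin{equation}\label{psi}
\psi(\vp(a)v)=a\psi(v),\qquad \psi(a\vp(v))=\psi(a)v,\qquad
v=\sum_I t^I\vp(\psi(t^{-I}v)),
\end{equation}
the last identity holding when the $t_i$ are invertible. The operator
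attached in this way to $\vp^n$ is $\psi^n$. The basic estimate is
\begin{equation}\label{est}
\|\psi(a)\|_{\lambda^q}\leq\lambda^{-q}\|a\|_\lambda
\qquad(a\in\hA,\ \ |\pi|\leq\lambda^q<1).
\end{equation}
To check it we may take $a=u_\beta$. Then $a\in h^{-qm}R$ with
$m=\lceil n_\beta/q\rceil$. Since $h^q\equiv\vp(h)\bmod\pi R$, the
binomial series gives $a=\sum_{j\geq0}\pi^jr_j\vp(h)^{-m-j}$ with
$r_j\in R$. Hence $\psi(a)=\sum_j\pi^j\psi(r_j)h^{-m-j}$, and
$\|\psi(a)\|_{\lambda^q}\leq\lambda^{-qm}\leq\lambda^{-q-n_\beta}$.
It follows that $\psi$ preserves $A$ and $B$, and every
$(\vp,\nabla)$-module over them.

\begin{theorem}\label{dwork}
Let $n\geq1$, let $G$ be an $s\times s$ matrix over $\hA$ with
$|G|\leq1$, and define $T:\hA^s\to\hA^s$ by $T(x)=\psi^n(Gx)$.
\begin{enumerate}
\item[(1)] The map $1-T$ sends the unit ball of $\hA^s$ onto itself. In
particular it is surjective on $\hA^s$.
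\item[(2)] If $G$ has entries in $A$ and $(1-T)x\in A^s$, then
$x\in A^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $(q,\sigma,\vp)$ by $(q^n,\sigma^n,\vp^n)$, we may assume $n=1$.
The map $T$ is additive, commutes with $\pi$ and satisfies
$|Tx|\leq|x|$.

(1) By completeness it suffices to work modulo $\pi$. There
$T(a^qx)=aT(x)$ for $a\in\ol{R}[1/h]$. Fix generators $y_1,\dots,y_m$ of
the $k$-algebra $\ol{R}[1/h]$. Let $V_D$ be the space of vectors whose
entries are polynomials of degree at most $D$ in the $y_i$. Each monomial
is the product of a $q$-th power and one of finitely many monomials, so
$T(V_D)\subseteq V_{D/q+C}$ for a constant $C$. Thus $V_D$ is $T$-stable
for large $D$. In coordinates on $V_D$ we have
$(1-T)(z^{(q)})=z^{(q)}-Pz$, where $P$ is a matrix over $k$ and $z^{(q)}$
is the vector of $q$-th powers of the coordinates of $z$. The right hand
side is a finite endomorphism of affine space, so it is surjective.

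(2) We may assume $|x|\leq1$. Put $y=(1-T)x$, and choose $\lambda$ so
close to $1$ that $\lambda^q\geq|\pi|$ and that $\|G\|_\lambda$ and
$\|y\|_\lambda$ are finite. The map $\Theta(z)=y+Tz$ preserves the unit
ball, fixes $x$, and does not increase distances for $|\cdot|$. For
$|b|\leq1$ we have $\|b\|_\lambda\leq\|b\|_{\lambda^q}^{1/q}$ directly
from the definition. So \eqref{est} gives a constant $C\geq1$ such that,
for $|z|\leq1$,
$$ \|\Theta(z)\|_\lambda\leq
\max\{\|y\|_\lambda,\ \lambda^{-1}(\|G\|_\lambda\|z\|_\lambda)^{1/q}\}
\leq C\max\{1,\|z\|_\lambda\}^{1/2}. $$
Given $0<\epsilon<1$, truncate the expansion of $x$ to get $z$ with
$|z-x|\leq\epsilon$ and $\|z\|_\lambda<\infty$. Then
$|\Theta^j(z)-x|\leq\epsilon$ for all $j$, and
$\limsup_j\|\Theta^j(z)\|_\lambda\leq C^2$. Hence the coefficient of
$u_\beta$ in $x$ has norm at most
$\max\{\epsilon,C^2\lambda^{n_\beta}\}$. Letting $\epsilon\to0$ gives
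$\|x\|_\lambda\leq C^2$.
\end{proof}

The \emph{generic slopes} of $\cE\in\FIsoc(X)$ are the slopes of $E_L$,
normalized so that $\vp(e)=\pi e$ has slope $1$. They depend only on the
fiber of $\cE$ at a geometric generic point. Let $\mu_-$ and $\mu_+$ be
the smallest and the largest, and let $\Phi_m$ be the matrix of $\vp^m$ in
a basis of $E_L$. By the Dieudonn\'e--Manin theorem \cite[14.6.3]{Kbook},
\begin{equation}\label{dm}
|\Phi_m|\asymp|\pi|^{m\mu_-},\qquad |\Phi_m^{-1}|\asymp|\pi|^{-m\mu_+},
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants.

\begin{corollary}\label{fix}
Let $\cE\in\FIsoc(X)$ be nonzero, with largest generic slope $a/n$, where
$a\in\mathbb{Z}$ and $n\geq1$. For all sufficiently small $X=D(h)$ there
are an integer $s\geq1$, nonzero vectors $v_1,\dots,v_s\in E_{\hA}$ and
elements $f_{ij}\in R[1/h]$ such that
\begin{equation}\label{sys}
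v_i=\pi^a\psi^n\Bigl(\sum_j f_{ij}v_j\Bigr)\qquad(1\leq i\leq s).
\end{equation}
Moreover, $v_i\in E_B$ for every $g$ such that $\cE|_{D(gh)}$ is
overconvergent in $D(g)$.
\end{corollary}

\begin{proof}
In a basis of $E_L$, the operator $\psi^m$ is
$x\mapsto\psi^m(\Phi_m^{-1}x)$. By \eqref{psi} its operator norm is
$|\Phi_m^{-1}|$. So, by \eqref{dm}, the powers of $\Psi=\pi^a\psi^n$ are
bounded and do not tend to $0$ in norm.

The operator $\Psi$ takes $O_L$-submodules to $O_L$-submodules. Starting
from any lattice $\Lambda_0$ in $E_L$, we thus get a $\Psi$-stable lattice
$\Lambda=\sum_{j\geq0}\Psi^j(\Lambda_0)$. The $k(X)$-subspaces
$\Psi^j(\Lambda/\pi\Lambda)$ decrease. None is zero, since otherwise the
powers of $\Psi$ would tend to $0$. Hence they stabilize at a subspace
$V\neq0$ with $\Psi(V)=V$.

Choose a basis $e_1,\dots,e_r$ of $\Lambda$ such that $e_1,\dots,e_s$
reduce to a basis of $V$. Then there are $f_{ij}\in O_L$ with
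$$ e_i\equiv\Psi\Bigl(\sum_{j\leq s}f_{ij}e_j\Bigr)\bmod\pi\Lambda
\qquad(1\leq i\leq s). $$
Only the reductions of the $e_i$ and $f_{ij}$ matter. So after shrinking
$X$ we may take $e_i\in E_{\hA}$ and $f_{ij}\in R[1/h]$. Every nonzero
element of $\hA$ becomes a unit after shrinking $X$, so we may also assume
that $e_1,\dots,e_r$ is a basis of $E_{\hA}$.

Let $T$ be the operator on $E_{\hA}^s$ given by the right hand side of
\eqref{sys}. In our basis it has the form considered in Theorem
\ref{dwork}, with $G=(f_{ij})\otimes\pi^a\Phi_n^{-1}$. Here $|G|\leq1$
because $\Psi(\Lambda)\subseteq\Lambda$. For $e=(e_1,\dots,e_s)$ we have
$|(1-T)e|\leq|\pi|$. By Theorem \ref{dwork}(1), $(1-T)e=(1-T)w$ for some
$w$ with $|w|\leq|\pi|$. Then $v=e-w$ solves \eqref{sys} and has nonzero
components.

For the last assertion, note that $E_B$ is dense in $E_{\hB}$. Choose
$e_i'\in E_B$ congruent to $e_i$ modulo $\pi\Lambda$. These form a basis
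of $\Lambda$ and of $E_{\hB}$, hence of $E_B$ by faithful flatness. In
this basis $G$ has entries in $B$, and still $|G|\leq1$. Since
$(1-T)v=0$, Theorem \ref{dwork}(2) for the pair $(D(gh),D(g))$ gives
$v\in E_B^s$.
\end{proof}

\section{Purity for overconvergence}

The field $k$ is again arbitrary. Our goal is the following statement,
which contains \cite[3.1]{Sh}.

\begin{theorem}\label{main}
Let $X$ be a dense open subscheme of a smooth variety $\ol{X}$. For closed
subschemes $\ol{Z}\subseteq Z$ of codimension at least $2$ in $\ol{X}$,
restriction gives an equivalence
$$ \FIsocd(X,\ol{X})\lra\FIsocd(X\setminus Z,\ol{X}\setminus\ol{Z}). $$
\end{theorem}

Call $\cE\in\FIsoc(X)$ \emph{overconvergent in codimension one} if it is
overconvergent in some open $W$ with $X\subseteq W\subseteq\ol{X}$ whose
complement has codimension at least $2$. This property is preserved by
shrinking $X$, and by direct sums, tensor products, duals, kernels and
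cokernels. Without qualification, `overconvergent' means overconvergent in
$\ol{X}$.

\begin{proof}
\ul{Step 1}: \emph{Reformulation.}
By Theorem \ref{ked}(3), the source of the functor is equivalent to
$\FIsocd(X\setminus Z,\ol{X})$. By Theorem \ref{ked}(1), this category and
the target are full subcategories of $\FIsoc(X\setminus Z)$. So, renaming
$X\setminus Z$ as $X$, we have to prove:
\begin{quote}
$(*)$ \ If $\cE\in\FIsoc(X)$ is overconvergent in codimension one, then it
is overconvergent.
\end{quote}
We may localize on $\ol{X}$ and shrink $X$. So we may assume that we are
in the local setting, with $t_1\cdots t_d$ dividing $h$.

By prime avoidance, there is $g\in R\setminus\pi R$ whose reduction
vanishes on $\ol{X}\setminus W$ but on no component of $V(h)$. Then $E_B$
is defined, $V(g,h)$ has codimension at least $2$, and \eqref{cap} holds.
We choose $g$ anew whenever $X$ is shrunk. Put
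$$ N(\cE)=E_{\hA}\cap E_B. $$
This is an $A$-module stable under $\vp$ and the $\pa_i$. If $\cE$ is
overconvergent, then $N(\cE)=E_A$ by \eqref{cap} and the projectivity of
$E_A$.

\medskip
\ul{Step 2}: \emph{A criterion, and reduction to algebraically closed $k$.}

\medskip
\noindent{\bf Claim.} If $N(\cE)$ spans $E_L$ and $N(\cE^\vee)$ spans
$E_L^\vee$ over $L$, then $\cE$ is overconvergent.

\medskip
Let $r$ be the rank of $\cE$ and put $N=N(\cE)$. A basis of $E_L^\vee$
contained in $N(\cE^\vee)$ embeds $N$ in $(\hA\cap B)^r=A^r$. So $N$ is
finitely generated. As it has a connection, it is projective, of rank at
most $r$. The cokernel of the horizontal map $\hA\otimes_AN\to E_{\hA}$ is
projective of rank $0$. The map is therefore surjective, and then
bijective by comparison of ranks. By faithful flatness $\vp^*N\to N$ is
bijective. Thus $N$ is a $(\vp,\nabla)$-module over $A$ inducing $\cE$,
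which proves the claim.

The pair $(K,\sigma)$ has an extension $(K',\sigma')$ with the same
uniformizer and with algebraically closed residue field: complete
$\varinjlim(K,\sigma)$, and then take the completed maximal unramified
extension. Suppose that $(*)$ holds over $K'$, and let primes denote base
change to $K'$. Then $N(\cE')$ generates $\hA'\otimes E_{\hA}$.

Let $\ell:K'\to K$ be a continuous $K$-linear form. Applying it to the
coefficients in the basis $(u_\beta)$ gives a $\hB$-linear map
$\hB'\to\hB$ which sends $\hA'$ to $\hA$ and $B'$ to $B$. It therefore
induces a map $N(\cE')\to N(\cE)$. If $\xi\in E_{\hA}^\vee$ kills
$N(\cE)$, then $\ell(\xi(v))=\xi(\ell(v))=0$ for all $v\in N(\cE')$ and
all $\ell$. Since $K$ is discretely valued, the forms $\ell$ separate the
points of $K'$. So $\xi$ kills $N(\cE')$, and $\xi=0$. This shows that
$N(\cE)$ spans $E_L$. The same holds for $\cE^\vee$, and the claim applies.

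From now on we may therefore assume that $k$ is algebraically closed.

\medskip
\ul{Step 3}: \emph{The irreducible case.}
We use induction on the rank of $\cE\neq0$. Suppose first that, however
$X$ is shrunk, no subobject of $\cE$ other than $0$ and $\cE$ is
overconvergent in codimension one. The same is then true of $\cE^\vee$.

By Corollary \ref{fix}, both $N=N(\cE)$ and $N(\cE^\vee)$ are nonzero once
$X$ is small enough. The submodules $\hA N\subseteq E_{\hA}$ and
$BN\subseteq E_B$ are $(\vp,\nabla)$-modules with the same scalar
extension $\hB N$. So they define a nonzero subobject of $\cE$ which is
overconvergent in $X\cup D(g)$. It must be $\cE$, so $N$ spans $E_L$. The
same argument applies to $\cE^\vee$, and $\cE$ is overconvergent by the
claim.

Otherwise, after shrinking $X$, the induction hypothesis gives an exact
sequence $0\to\cE'\to\cE\to\cE''\to0$ with $\cE'$ and $\cE''$
overconvergent. Tensor it with $\cE''^\vee$ and pull back along
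$\cO\to\cE''^\vee\otimes\cE''$. The result is an extension
$\widetilde{\cE}$ of the unit object $\cO$ by
$\cH=\cE''^\vee\otimes\cE'$, and it is overconvergent in codimension one.
We recover $\cE$ as the push-out of $\widetilde{\cE}\otimes\cE''$ along
$\cH\otimes\cE''\to\cE'$. So it remains to prove $(*)$ when there is an
exact sequence
$$ 0\lra\cH\lra\cE\lra\cO\lra0 $$
with $\cH$ overconvergent. The induction hypothesis will not be used
again.

\medskip
\ul{Step 4}: \emph{The obstruction has positive slopes.}
Consider, over all shrinkings of $X$, the overconvergent subobjects
$\cH_0\subseteq\cH$ such that $\cE/\cH_0$ is overconvergent. The object
$\cH$ is one of them. Choose one of minimal rank. If it is zero we are
done. Otherwise we show that all its generic slopes are positive.

Suppose not. Then the largest generic slope $a/n$ of $\cM=\cH_0^\vee$
satisfies $a\geq0$. After shrinking $X$, Corollary \ref{fix} with $g=1$
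gives nonzero $v_1,\dots,v_s\in M_A$ satisfying \eqref{sys}. Now choose
$g$ for $\cE$ as in Step 1, and put
$$ Q=\hB/(\hA+B). $$
This is an $A$-module on which $\vp$, $\psi$ and the $\pa_i$ act.

Take an element of $(E/H_0)_A$ which maps to $1\in A$. Lift it to
$e'\in E_{\hA}$ and to $e''\in E_B$. The difference $e'-e''$ lies in
$H_{0,\hB}$ and defines a class
$$ c\in H_{0,A}\otimes_AQ=\Hom_A(M_A,Q). $$
As $H_{0,A}$ is a direct summand of the module $H_A$, this group injects
into $H_A\otimes_AQ=H_{\hB}/(H_{\hA}+H_B)$. The operators $\pa_i$ and
$\vp-1$ send $e'$ into $H_{\hA}$ and $e''$ into $H_B$, so they kill $c$.
Hence the map $c:M_A\to Q$ commutes with the $\pa_i$ and with $\vp$. By
\eqref{psi} it also commutes with $\psi$.

We check that $c$ is injective. Its kernel is a $(\vp,\nabla)$-submodule
of $M_A$. So it is the annihilator of $H'_{0,A}$ for an overconvergent
subobject $\cH_0'\subseteq\cH_0$, and $c\in H'_{0,A}\otimes_AQ$. After
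changing the lifts $e'$ and $e''$, we may assume
$e'-e''\in H'_{0,\hB}$. They then have a common image
$e\in N(\cE/\cH_0')$. The elements $\pa_ie$ and $(\vp-1)e$ lie in
$N(\cH/\cH_0')=(H/H_0')_A$. Thus $(H/H_0')_A\oplus Ae$ is a
$(\vp,\nabla)$-module over $A$, and $\cE/\cH_0'$ is overconvergent. By
minimality $\cH_0'=\cH_0$, so $c$ is injective.

On the other hand, lift $(c(v_1),\dots,c(v_s))$ to $x\in\hB^s$. Put
$T(z)=\psi^n(Gz)$ with $G=(\pi^af_{ij})$. Since $a\geq0$ we have
$|G|\leq1$. Applying $c$ to \eqref{sys} gives $(1-T)x\in\hA^s+B^s$. By
Theorem \ref{dwork}(1), we can change $x$ by an element of $\hA^s$ so that
$(1-T)x\in B^s$. By Theorem \ref{dwork}(2) for the pair $(D(gh),D(g))$, we
get $x\in B^s$. Hence $c(v_i)=0$ for all $i$, contradicting injectivity.

\medskip
\ul{Step 5}: \emph{The geometric series.}
Put $\cH_1=\cH/\cH_0$ and $\cE_1=\cE/\cH_0$. All terms of the exact
sequences
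$$ 0\to\cH_0\to\cH\to\cH_1\to0,\qquad 0\to\cH_1\to\cE_1\to\cO\to0 $$
are overconvergent. Choose $f:\ol{X}'\to\ol{X}$ for these objects as in
Theorem \ref{ss}(1). By Theorem \ref{ss}(2) it suffices to show that
$f^*\cE$ is overconvergent. This question is local on $\ol{X}'$, and
$f^*$ preserves generic slopes.

We may thus assume that we are in the local setting with
$h=t_1\cdots t_m$ for some $0\leq m\leq d$, and that the two sequences
come from exact sequences of finite projective $R[1/p]$-modules
$$ 0\to H_0^{\log}\to H^{\log}\to H_1^{\log}\to0,\qquad
0\to H_1^{\log}\to E_1^{\log}\to R[1/p]\to0 $$
with Frobenius and logarithmic connection. Let $\Omega$ be the free
$R$-module on $dt_1/t_1,\dots,dt_m/t_m,dt_{m+1},\dots,dt_d$. It is stable
under $\vp$, and $\nabla$ commutes with $\vp$.

By Step 4 and \eqref{dm}, the powers of $\vp$ tend to $0$ on $H_{0,L}$,
hence also on $H_{0,L}\otimes\Omega$. So $1-\vp$ has the inverse
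$\sum_{j\geq0}\vp^j$ on each of the closed $\vp$-stable subspaces
$$ H_{0,\hA},\qquad H_{0,\hA}\otimes\Omega,\qquad
H_0^{\log}\otimes\Omega. $$

Choose $e_1\in E_1^{\log}$ mapping to $1$. Lift $(1-\vp)e_1\in H_1^{\log}$
to $b\in H^{\log}$, and lift $\nabla e_1\in H_1^{\log}\otimes\Omega$ to
$\omega\in H^{\log}\otimes\Omega$. Since $1-\vp$ is bijective on
$H_{0,\hA}$, the element $e_1$ has a lift $e\in E_{\hA}$ with
$(1-\vp)e=b$. Then $\nabla e-\omega$ lies in $H_{0,\hA}\otimes\Omega$, and
$$ (1-\vp)(\nabla e-\omega)=\nabla b-(1-\vp)\omega. $$
The right hand side lies in $H^{\log}\otimes\Omega$ and maps to $0$ in
$H_1^{\log}\otimes\Omega$. So it lies in $H_0^{\log}\otimes\Omega$.
Inverting $1-\vp$ gives $\nabla e-\omega\in H_0^{\log}\otimes\Omega$.

We have shown that $(1-\vp)e\in H^{\log}$ and
$\nabla e\in H^{\log}\otimes\Omega$. Hence $H_A\oplus Ae$ is a
$(\vp,\nabla)$-module over $A$ with scalar extension $E_{\hA}$. So $\cE$
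is overconvergent, which proves $(*)$ and the theorem.
\end{proof}

\section{An example}

This section is not used above. It shows that the last step of the arXiv
version of \cite{Sh} cannot take the place of Steps 3--5.

Let $A_\emptyset=K\{t_1^{\pm1},t_2^{\pm1}\}$. For $i=1,2$, let $A_i$ be
the subring of series which overconverge along $t_i=0$, and put
$A_{12}=A_1\cap A_2$. These are the rings $A_{I,K}$ of
\cite[proof of 3.1, Step 11]{Sh} for $d=s=2$. Consider
$$ c=\sum_{n\geq0}p^n(t_1t_2)^{-q^n}\in A_\emptyset,\qquad
c-p\vp(c)=(t_1t_2)^{-1}. $$
In an element of $A_1+A_2$, the coefficient of $(t_1t_2)^{-m}$ decays
exponentially in $m$. Hence $c\notin A_1+A_2$.

Claim 3(3) of that step asserts that any two finite projective
$A_1$-models of a projective $A_\emptyset$-module are isomorphic by a map
inducing the identity of that module. This fails for the models $A_1$ and
$(1+pc)A_1$ of $A_\emptyset$, because the unit $1+pc$ does not lie in
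$A_1$.

The claim is used to deduce that, for models $E_1$ over $A_1$ and $E_2$
over $A_2$ of a module $E_\emptyset$, the intersection $E_1\cap E_2$
generates $E_\emptyset$. The deduction uses neither Frobenius nor the
connection. Its conclusion is false in this generality, and remains false
for modules with Frobenius. Take
$$ E_\emptyset=A_\emptyset e_0\oplus A_\emptyset e_1,\qquad
E_1=A_1e_0\oplus A_1e_1,\qquad E_2=A_2e_0\oplus A_2(e_1+ce_0), $$
with $\vp(e_0)=pe_0$ and $\vp(e_1)=e_1$. By the identity for $c$, this
defines a Frobenius structure on both $E_1$ and $E_2$. If
$ae_0+be_1\in E_1\cap E_2$, then $b\in A_{12}$ and $bc\in A_1+A_2$. So the
elements $b$ which occur form a proper ideal of $A_{12}$. As
$A_{12}\to A_\emptyset$ is faithfully flat, $E_1\cap E_2$ does not
generate $E_\emptyset$.

The connection is therefore indispensable at this point. The obstruction
here lies in the line spanned by $e_0$, which has positive slope. This is
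the case that Step 5 settles by means of the connection.

\end{document}
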